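\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsfonts}

\renewcommand{\div}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sym}{\mathcal{S}}
\newcommand{\dt}{\partial_t}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}

\numberwithin{equation}{section}
\newtheorem{teor}{Theorem}[section]
\newtheorem{lemm}[teor]{Lemma}
\newtheorem{propos}[teor]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[teor]{Definition}
\newtheorem{obs}[teor]{Remark}

\begin{document}

\title[Non-uniqueness of entropy solutions]{A short proof of non-uniqueness\\ of entropy solutions\\ to the compressible Euler system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of a theorem of Chiodaroli on the isentropic Euler equations in two or more space dimensions: every positive periodic $C^1$ density can be paired with a bounded momentum so that the Cauchy problem has infinitely many entropy solutions on a finite time interval. The solutions are sums of explicit localized plane waves, which converge in $L^2$ by almost orthogonality. The proof uses no convex hulls, no Baire category, no elliptic estimates and no separate iteration for the initial datum.
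\end{abstract}

\maketitle

\section{Introduction}

This note concerns the space-periodic Cauchy problem for an isentropic gas in $n\geq2$ dimensions. The density $\rho>0$ and the momentum $m$ obey
\begin{equation}\label{eq:euler}
\left\{\begin{array}{l}
\dt\rho+\div m=0,\\[2pt]
\dt m+\div\Big(\dfrac{m\otimes m}{\rho}\Big)+\nabla[p(\rho)]=0,\\[6pt]
(\rho,m)(\cdot,0)=(\rho^0,m^0),
\end{array}\right.
\end{equation}
where the pressure $p$ is a given $C^1$ function. With the internal energy $\varepsilon$ defined by $r^2\varepsilon'(r)=p(r)$, admissible solutions are those which also satisfy
\begin{equation}\label{eq:energy}
\dt E+\div\Big[\big(E+p(\rho)\big)\frac m\rho\Big]\leq0,
\qquad E=E(\rho,m):=\rho\,\varepsilon(\rho)+\frac{\abs m^2}{2\rho}.
\end{equation}
Our purpose is to give an elementary proof of the main theorem of \cite{ch}.

\begin{teor}[Chiodaroli]\label{th:main}
Let $n\geq2$, let $p\in C^1(]0,\infty[)$, and let $\rho^0\in C^1(\R^n)$ be positive and periodic. There are a bounded periodic momentum $m^0$ and a time $\overline T>0$ such that \eqref{eq:euler} has infinitely many space-periodic admissible solutions on $\R^n\times[0,\overline T[$. They all have density $\rho(x,t)=\rho^0(x)$, so that $\rho\in C^1(\R^n\times[0,\overline T[)$.
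\end{teor}

\begin{obs}
It is observed in \cite{ch} that uniqueness also fails on every shorter interval $[0,T'[$. We recover this in Remark~\ref{rem:immediate}.
\end{obs}

The first non-unique admissible solutions are due to De Lellis and Sz\'ekelyhidi \cite{dls1,dls2}, and the proof in \cite{ch} adapts their method. It identifies the convex hull of the constraint set, finds long segments in it by Carath\'eodory's theorem, and obtains solutions by a Baire argument in a space of weakly continuous curves. Elliptic theory supplies a first subsolution, and a second iteration produces an initial momentum with the correct energy. Later treatments and extensions, such as \cite{fe1,fe2,bm}, also rest on convex hulls, Baire's theorem and a separate construction of the datum. Here these steps are replaced by one matrix identity, \eqref{eq:identity}, and one Hilbert space estimate, \eqref{eq:orth}. No result on convex integration is quoted.

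Several of the ideas come from earlier work. Subsolutions and their improvement by localized plane waves are those of \cite{dls1,dls2}. The closest in method is the recent paper of Demmel and Wiedemann on incompressible flows \cite[Lemma 4]{dw}. They oscillate along the top eigenvector of the Reynolds stress and need neither convex hulls nor Baire's theorem. Their waves control only the total energy, whereas \eqref{eq:energy} and the boundedness of $m$ call for pointwise control. We therefore use a trace-free direction, the one that serves to identify extreme points in \cite[Lemma 3]{dls2} and \cite[Lemma 2.1]{cvy}. The point of this note is that this direction already carries waves of sufficient amplitude, with a very simple potential, so that the convex hull never has to be computed. We absorb the pressure into the kinetic energy as in Feireisl \cite[Section 2.1]{fe2}. We obtain the datum by gluing two time intervals and shifting the initial time, as in Chen, Vasseur and Yu \cite{cvy}. Forcing strong convergence by rapidly growing frequencies (see \cite[Section 4]{sz} and \cite[Section 6]{fe2}) and telling solutions apart by their energy are familiar devices.

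Section 2 contains the definitions and the ansatz, and Section 3 the linear algebra. In Section 4 we construct solutions with prescribed kinetic energy from an improvement lemma, which is proved in Sections 5 and 6. Theorem~\ref{th:main} is deduced in Section 7.

\section{Weak and admissible solutions}

We regard periodic functions as functions on $\T^n=\R^n/\Z^n$. The operators $\nabla$, $\div$ and $\Delta$ act on $x$ only. A \emph{weak solution} of \eqref{eq:euler} on $[0,T[$ is a bounded pair $(\rho,m)$, with $m/\rho$ bounded, such that
\begin{gather}
\int_0^T\!\!\int_{\T^n}\big[\rho\,\dt\psi+m\cdot\nabla\psi\big]+\int_{\T^n}\rho^0\psi(\cdot,0)=0,\label{eq:weak1}\\
\int_0^T\!\!\int_{\T^n}\Big[m\cdot\dt\phi+\frac{m\otimes m}{\rho}:\nabla\phi+p(\rho)\div\phi\Big]+\int_{\T^n}m^0\cdot\phi(\cdot,0)=0\label{eq:weak2}
\end{gather}
for all scalar $\psi$ and vector-valued $\phi$ in $C_c^\infty(\T^n\times[0,T[)$. It is an \emph{admissible} (or \emph{entropy}) solution if
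\begin{equation}\label{eq:weak3}
\int_0^T\!\!\int_{\T^n}\Big[E\,\dt\varphi+\big(E+p(\rho)\big)\frac m\rho\cdot\nabla\varphi\Big]+\int_{\T^n}E(\rho^0,m^0)\,\varphi(\cdot,0)\geq0
\end{equation}
for all nonnegative $\varphi\in C_c^\infty(\T^n\times[0,T[)$.

As in \cite{ch}, the density will not depend on time. We shall prescribe
\[
\abs m^2=n\rho e,\qquad e(x,t)=\Lambda(t)-p(\rho(x)),
\]
for a suitable function $\Lambda$. The matrix $U=m\otimes m/\rho-eI$ is then trace-free, and the two conservation laws become
\begin{equation}\label{eq:linear}
\div m=0,\qquad \dt m+\div U=0.
\end{equation}
The energy inequality will hold because $\Lambda$ decreases fast enough.

\section{Geometry of the constraint}

In Sections 3--6 we fix a bounded open interval $J$ and set $\Omega=\T^n\times J$. We also fix arbitrary positive functions $\rho\in C(\T^n)$ and $e\in C(\overline\Omega)$.

\subsection{The defect}
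Let $\Sym^n_0$ be the space of symmetric trace-free matrices, and let $Z=\R^n\times\Sym_0^n$. For $y=(x,t)\in\overline\Omega$ and $z=(m,U)\in Z$ define
\[
R(y,z):=e(y)I+U-\frac{m\otimes m}{\rho(x)},\qquad\text{so that}\qquad \tr R=ne-\frac{\abs m^2}{\rho}.
\]
We want a solution of \eqref{eq:linear} with $R=0$. Inequalities between symmetric matrices are meant in the sense of quadratic forms. If $R\geq0$, then
\begin{equation}\label{eq:bounds}
\abs m^2\leq n\rho e\qquad\text{and}\qquad\abs R\leq\tr R\leq ne.
\end{equation}
In particular the set $\{R\geq0\}\subset\overline\Omega\times Z$ is compact.

\subsection{Special directions}
We only use directions of the form
\begin{equation}\label{eq:zeta}
\zeta=\big(w,\;c\,(w\otimes\xi+\xi\otimes w)\big)\in Z,\qquad w,\xi\in\R^n\text{ orthonormal},\quad c\in\R.
\end{equation}

\begin{lemm}\label{lem:segment}
There is $\gamma>0$, depending only on $n$, $\rho$ and $e$, with the following property. If $R=R(y,z)\geq0$, then for some $\zeta$ of the form \eqref{eq:zeta},
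\[
R(y,z+s\zeta)\geq\tfrac12R\qquad\text{whenever }\abs s\leq\gamma\tr R.
\]
\end{lemm}

\begin{proof}
Let $\lambda$ be the largest eigenvalue of $R$ and $w$ a unit eigenvector for it. Then $\tr R\leq n\lambda$ and $R\geq\lambda\,w\otimes w$. As $n\geq2$, we can write $m=\alpha w+\beta\xi$ with a unit vector $\xi\perp w$. Take $c=\beta/\rho$. Since
\[
m\otimes w+w\otimes m=2\alpha\,w\otimes w+\beta\,(w\otimes\xi+\xi\otimes w),
\]
we have
\begin{equation}\label{eq:identity}
R(y,z+s\zeta)=R-\frac{2\alpha s+s^2}{\rho}\;w\otimes w.
\end{equation}
By \eqref{eq:bounds}, the numbers $\abs\alpha$, $\tr R$ and $1/\rho$ are bounded by a constant $M\geq1$ depending only on $n$, $\rho$ and $e$. If $\gamma=1/(6nM^2)$ and $\abs s\leq\gamma\tr R$, then $\abs{2\alpha s+s^2}/\rho\leq3M^2\abs s\leq\lambda/2$, and the claim follows.
\end{proof}

\section{A criterion for the existence of solutions}

For a field $z=z(y)$ we write $R[z](y)=R(y,z(y))$. The norm and the scalar product of $L^2(\Omega)$ are denoted by $\norm\cdot$ and $\langle\cdot,\cdot\rangle$.

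\begin{defin}
A \emph{subsolution} is a solution $z\in C_c^\infty(\T^n\times\R;Z)$ of \eqref{eq:linear} such that $R[z]>0$ on $\overline\Omega$.
\end{defin}

Since $e>0$, the field $z=0$ is a subsolution.

\begin{propos}\label{prop:criterion}
For every subsolution $z_0$ there is a bounded distributional solution $z=(m,U)$ of \eqref{eq:linear} on $\T^n\times\R$ such that $z=z_0$ outside $\Omega$ and
\begin{equation}\label{eq:exact}
U=\frac{m\otimes m}{\rho}-eI,\qquad\abs m^2=n\rho e\qquad\text{a.e. in }\Omega.
\end{equation}
\end{propos}

This follows by iterating the next lemma, whose proof is given in Section~6.

\begin{lemm}\label{lem:improve}
For every subsolution $z$ there is a sequence $(v_N,V_N)\in C_c^\infty(\Omega;Z)$ such that each $z+(v_N,V_N)$ is a subsolution,
\[
v_N\rightharpoonup0\ \text{ in }L^2(\Omega),\qquad\text{and}\qquad\norm{v_N}\geq\frac\gamma3\,\norm{\tr R[z]}\quad\text{for all }N.
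\]
\end{lemm}

\begin{proof}[Proof of Proposition~\ref{prop:criterion}]
Starting from $z_0$, Lemma~\ref{lem:improve} gives subsolutions $z_k=(m_k,U_k)$, equal to $z_0$ outside $\Omega$, whose increments $d_k=m_{k+1}-m_k$ satisfy
\[
\norm{d_k}\geq\frac\gamma3\,\norm{\tr R[z_k]},\qquad\abs{\langle d_j,d_k\rangle}\leq2^{-j-k}\quad\text{for }0\leq j<k.
\]
Indeed, by weak convergence the finitely many conditions at step $k$ hold when $N$ is large. Expanding the square, we get for $i<l$
\begin{equation}\label{eq:orth}
\Big|\,\norm{m_l-m_i}^2-\sum_{k=i}^{l-1}\norm{d_k}^2\Big|\leq\sum_{j,k\geq i}2^{-j-k}=4^{1-i}.
\end{equation}
The $z_k$ are uniformly bounded by \eqref{eq:bounds}, so \eqref{eq:orth} with $i=0$ gives $\sum_k\norm{d_k}^2<\infty$. By \eqref{eq:orth} again, $m_k$ is a Cauchy sequence in $L^2(\Omega)$; let $m$ be its limit. Moreover $\norm{R[z_k]}\leq\norm{\tr R[z_k]}\leq3\norm{d_k}/\gamma\to0$. Hence
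\[
U_k=R[z_k]+\frac{m_k\otimes m_k}{\rho}-eI\;\longrightarrow\;\frac{m\otimes m}{\rho}-eI=:U\qquad\text{in }L^2(\Omega).
\]
The linear system \eqref{eq:linear} passes to the limit on $\T^n\times\R$. So does the condition $\tr U_k=0$, which yields $\abs m^2=n\rho e$.
\end{proof}

\section{Localized plane waves}

The following is a variant of the third-order potential of \cite[Proposition 4]{dls2}.

\begin{lemm}\label{lem:wave}
Let $\zeta$ be as in \eqref{eq:zeta}, let $\theta=\xi\cdot x-ct$, and let $\eta\in C_c^\infty(\R^{n+1})$. There are smooth $Z$-valued solutions $W_N$ of \eqref{eq:linear}, supported in $\operatorname{supp}\eta$, such that
\[
W_N=\eta\sin(N\theta)\,\zeta+O(1/N)\qquad\text{uniformly as }N\to\infty.
\]
\end{lemm}

\begin{proof}
Set $f=N^{-3}\eta\cos(N\theta)$ and
\[
a=(\xi\cdot\nabla f)\,w-(w\cdot\nabla f)\,\xi,\qquad W_N=\big(\Delta a,\;-\dt(\nabla a+\nabla a^{\top})\big).
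\]
Since $\div a=0$, the symmetric matrix $\nabla a+\nabla a^\top$ has trace zero and divergence $\Delta a$. Thus $W_N$ takes values in $Z$ and solves \eqref{eq:linear}. Its entries are linear combinations of third derivatives of $f$. Up to $O(1/N)$, all three derivatives fall on the cosine, and this amounts to replacing $f$ by $\eta\sin(N\theta)$, $\nabla$ by $\xi$ and $\dt$ by $-c$. As $w$ and $\xi$ are orthonormal, the result is $\eta\sin(N\theta)\,\zeta$.
\end{proof}

\section{The improvement step}

\begin{proof}[Proof of Lemma~\ref{lem:improve}]
Let $\tau=\tr R[z]>0$, and choose $\kappa>0$ with $R[z]\geq2\kappa I$ on $\overline\Omega$. The set $\mathcal K=\{R\geq\kappa I\}\subset\overline\Omega\times Z$ is compact. Hence there is $\delta>0$ such that $R>0$ at all points of $\overline\Omega\times Z$ within distance $2\delta$ of $\mathcal K$.

Cut each side of $[0,1]^n\times J$ into $2^r$ equal parts, obtaining open boxes $P$ with centres $y_P$. For all large $r$, the map $y\mapsto(y,z(y))$ oscillates by less than $\delta$ on each box, and
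\[
\sum_P\tau(y_P)^2\abs P\geq\tfrac12\norm\tau^2.
\]
Fix such an $r$. For each $P$, let $\zeta_P$ be the direction given by Lemma~\ref{lem:segment} at $(y_P,z(y_P))$, and let $\theta_P$ be the corresponding phase. Choose $\eta_P\in C_c^\infty(P)$ with
\[
0\leq\eta_P\leq\gamma\tau(y_P),\qquad\int\eta_P^2\geq\tfrac12\gamma^2\tau(y_P)^2\abs P.
\]
Let $(v_N,V_N)$ be the sum of the waves of Lemma~\ref{lem:wave} for these data, extended periodically in $x$. It solves \eqref{eq:linear}, and on $P$ it equals $\eta_P\sin(N\theta_P)\zeta_P+O(1/N)$.

For $y\in P$, the point $\big(y,(z+(v_N,V_N))(y)\big)$ is within $\delta+O(1/N)$ of
\[
\big(y_P,\;z(y_P)+\eta_P(y)\sin(N\theta_P(y))\,\zeta_P\big),
\]
which lies in $\mathcal K$ by Lemma~\ref{lem:segment}. Outside the boxes nothing has changed. So $z+(v_N,V_N)$ is a subsolution for large $N$. Finally, the Riemann--Lebesgue lemma gives $v_N\rightharpoonup0$ and
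\[
\lim_{N\to\infty}\norm{v_N}^2=\frac12\sum_P\int\eta_P^2\geq\frac{\gamma^2}8\norm\tau^2>\frac{\gamma^2}9\norm\tau^2.
\]
It remains to discard finitely many $N$.
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{th:main}]
\emph{Step 1: the energy profiles.} Let $\rho=\rho^0$ and $L=\max p(\rho)$. For $b\in[L+1,L+3]$ define the $C^1$ functions of $x$
\[
E_b=\rho\,\varepsilon(\rho)+\frac n2\big(b-p(\rho)\big),\qquad H_b=\frac{E_b+p(\rho)}{\rho}.
\]
Choose $K>0$ such that
\begin{equation}\label{eq:K}
\sqrt{n\rho\,(b-p(\rho))}\;\abs{\nabla H_b}\leq\frac n2K\qquad\text{on }\T^n,\text{ for all such }b.
\end{equation}
Put $T=1/K$ and $t_1=T/2$. For $0<\sigma<K$ let
\[
\Lambda_\sigma(t)=L+3-2Kt+\sigma\,(t-t_1)_+,\qquad e_\sigma=\Lambda_\sigma-p(\rho).
\]
On $[0,T]$ we have $L+1\leq\Lambda_\sigma\leq L+3$, $e_\sigma\geq1$, and $\Lambda_\sigma'\leq-K$ for $t\neq t_1$.

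\emph{Step 2: the solutions.} Apply Proposition~\ref{prop:criterion} with $z_0=0$ and $e=e_\sigma$, once on $J=\,]0,t_1[$, where $e_\sigma$ does not depend on $\sigma$, and then for each $\sigma$ on $J=\,]t_1,T[$. Each field vanishes outside its own time interval. The sum of the two therefore solves \eqref{eq:linear} and satisfies \eqref{eq:exact} a.e.\ in $\T^n\times\,]0,T[$. Since $\div(-e_\sigma I)=\nabla[p(\rho)]$, its momentum $m_\sigma$ satisfies there
\begin{equation}\label{eq:sol}
\div m_\sigma=0,\quad\dt m_\sigma+\div\Big(\frac{m_\sigma\otimes m_\sigma}{\rho}\Big)+\nabla[p(\rho)]=0,\quad\abs{m_\sigma}^2=n\rho e_\sigma.
\end{equation}
The $m_\sigma$ all coincide with one field $m_*$ for $t<t_1$. They are pairwise distinct for $t>t_1$, because their moduli are.

\emph{Step 3: the initial datum.} Almost every $t_0\in\,]0,t_1[$ is a Lebesgue point of the map $t\mapsto m_*(\cdot,t)\in L^2(\T^n)$ and satisfies
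\begin{equation}\label{eq:datum}
\abs{m_*(\cdot,t_0)}^2=n\rho\,e_\sigma(\cdot,t_0)\qquad\text{a.e. in }\T^n.
\end{equation}
Fix such a $t_0$. The field $m^0:=m_*(\cdot,t_0)$ is bounded and independent of $\sigma$. We claim that each $(\rho,m_\sigma)$ is an admissible solution on $[t_0,T[$ with data $(\rho^0,m^0)$ at time $t_0$.

The quotient $m_\sigma/\rho$ is bounded. The identity \eqref{eq:weak1} holds because $\rho$ is independent of $t$ and $m_\sigma(\cdot,t)$ is divergence-free for a.e.\ $t$. For \eqref{eq:weak2}, test the momentum equation in \eqref{eq:sol} with the Lipschitz field $\min\{1,(t-t_0)_+/h\}\,\phi$ and let $h\downarrow0$. The derivative of the cutoff contributes
\[
\frac1h\int_{t_0}^{t_0+h}\!\!\int_{\T^n}m_*\cdot\phi\;\longrightarrow\;\int_{\T^n}m^0\cdot\phi(\cdot,t_0),
\]
which is the required initial term.

\emph{Step 4: admissibility.} By \eqref{eq:sol}, the energy of $(\rho,m_\sigma)$ is $E_{\Lambda_\sigma(t)}$ and its flux is $H_{\Lambda_\sigma(t)}m_\sigma$. By \eqref{eq:datum}, the energy of the data is $E_{\Lambda_\sigma(t_0)}$. In \eqref{eq:weak3}, integrate the first term by parts in $t$; the boundary term cancels the initial one. In the second term, use $\int_{\T^n}m_\sigma\cdot\nabla(H_{\Lambda_\sigma(t)}\varphi)\,dx=0$, which holds for a.e.\ $t$ since $H_{\Lambda_\sigma(t)}\varphi$ is $C^1$ in $x$. The left-hand side of \eqref{eq:weak3} becomes
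\[
-\int_{t_0}^T\!\!\int_{\T^n}\Big[\frac n2\Lambda_\sigma'(t)+m_\sigma\cdot\nabla H_{\Lambda_\sigma(t)}\Big]\varphi .
\]
This is nonnegative by \eqref{eq:K} and $\Lambda_\sigma'\leq-K$, and the claim is proved. Translating $t_0$ to $0$ gives the theorem with $\overline T=T-t_0$.
\end{proof}

\begin{obs}[Immediate branching]\label{rem:immediate}
The solutions above agree up to time $t_1$. A small change, not needed for Theorem~\ref{th:main}, gives one datum for which uniqueness fails on arbitrarily short intervals.

Run the proof of Proposition~\ref{prop:criterion} on $J=\,]0,T[$ with $z_0=0$ and $e=L+3-2Kt-p(\rho)$, using a grid with $r\geq k$ to pass from $z_k$ to $z_{k+1}$. Let $z$ be the limit and $m_*$ its momentum. Fix a Lebesgue point $t_0\in\,]0,T[$ of $m_*$ at which $\abs{m_*}^2=n\rho e$ a.e.\ in $\T^n$.

Now let $t_1=j2^{-k}T\in\,]t_0,T[$ be any dyadic time, and define $e_\sigma$ with this $t_1$. For $i\geq k$, the field $z_i-z_k$ vanishes near $t=t_1$. Hence $\mathbf 1_{\{t<t_1\}}(z_i-z_k)$ solves \eqref{eq:linear}, and so does its limit $\mathbf 1_{\{t<t_1\}}(z-z_k)$. Since $e_\sigma\geq e$, the field $z_k$ is a subsolution for $e_\sigma$ on $]t_1,T[$. Let $z'$ be the solution that Proposition~\ref{prop:criterion} produces from it. Then $z'+\mathbf 1_{\{t<t_1\}}(z-z_k)$ solves \eqref{eq:linear}, equals $z$ for $t<t_1$, and equals $z'$ for $t>t_1$. Its momentum thus satisfies \eqref{eq:sol}, and Steps 3 and 4 apply unchanged.

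We obtain infinitely many admissible solutions which are pairwise distinct immediately after $t_1$. Their common datum $m_*(\cdot,t_0)$ does not depend on $t_1$, and $t_1$ can be taken arbitrarily close to $t_0$.
\end{obs}

\end{document}
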